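\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{algorithm,algorithmic}
\usepackage[square]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\bG}{\bm{G}}
\newcommand{\one}{\bm{1}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\IP}{\mathrm{IP}}

\title{A Short Proof of the Dominance of Hybrid Coordinated Pacing\\
in Repeated Second-Price Auctions with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

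\begin{document}
\maketitle

\begin{abstract}
An agency that bids for several advertisers can lower their payments by keeping
them from bidding against one another. Chen et al.\ (ICML 2023) showed that, in
repeated second-price auctions with budgets, this can be done without hurting any
client. Their algorithm, hybrid coordinated pacing, asymptotically gives each client
at least her equilibrium utility under independent pacing, and gives all but at
most one client strictly more.

In this paper, we give a short, self-contained proof of that theorem. We compare
utilities in each round instead of at the limit. As a result, we never show that
the multipliers used in the real auction converge, and we compute no derivatives.
The proof gives the same rate, uses only the first of the two original monotonicity
assumptions, and allows the outside bid to have any distribution.
\end{abstract}

\section{Introduction}

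Online ad slots are sold in long sequences of auctions, and an advertiser has to
spread a fixed budget over the whole sequence. The usual tool is pacing: she shades
her values by a multiplier, which rises when she overspends and falls when she
underspends.

When several advertisers hire the same agency, the agency can send just one of them
to each auction, so that its clients no longer set one another's prices. Without
monetary transfers, however, the choice of representative may leave some client
worse off. \citet{chen2023} solved this problem with \emph{hybrid coordinated
pacing} (HP). The algorithm keeps two multipliers per client: an inner one,
$\lambda_k$, to elect the representative, and an outer one, $\mu_k$, to shade her
real bid. Their main theorem, in Section~4 of their paper, says that no client is
asymptotically worse off than under independent pacing, and that at most one fails
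to gain strictly.

Their proof passes through two equilibria. It imports the convergence of $\bl_t$ to
the independent equilibrium $\bl^*$. It then constructs a second equilibrium
$\bmu^*$ and shows that $\bmu_t$ converges to it, by solving a recursion driven by
the error of $\bl_t$. It transfers convergence to utilities by differentiating
integral formulas for values and expenditures. Finally, it compares the two
equilibria by integration by parts and an analysis of supports. How much of this
does the theorem need?

In this paper, we show that the second equilibrium and all the calculus can be
removed. HP keeps $\mu_k\le\lambda_k$. So while budgets last, a client wins every
auction she would have won independently, and pays only the outside bid. This bounds
her utility \emph{in each round} by a quantity in which $\bmu$ does not appear. It
remains to check that budgets last, that $\bl_t$ is near $\bl^*$ on average, and
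that any two clients sometimes hold the two highest bids. Each check takes a few
lines, and we prove all three from the definitions.

\subsection{Related Work}

The closest work is \citet{chen2023}, which contains the only earlier proof of the
theorem that we know of. The algorithm and the theorem are theirs, and so are three
observations that we reprove. First, the inner multipliers simulate independent
pacing, and independent wins remain wins under HP. Second, the upper projection never
acts on $\lambda_k$ and acts on $\mu_k$ only with probability of the order of the step
size; our Lemma~\ref{lem:budget} is a condensed form of their stopping-time argument.
Third, replacing $\mu_k$ by $\lambda_k$ can only lower utility. They use this last
fact once, at the equilibrium, where our quantities $W_k$ and $\Delta_k$ also appear.
Our contribution is to use it before taking any limit, and to replace their analytic
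lemmas by two short probabilistic arguments (Lemmas~\ref{lem:close}
and~\ref{lem:pair}).

Adaptive pacing and its convergence under strong monotonicity are due to
\citet{balseiro2019}. Our Lemma~\ref{lem:lambda} is a time-averaged form of their
result, proved by the standard stochastic approximation calculation
\citep{nemirovski2009}. \citet{afiouni2026} give a different sufficient condition
for convergence. \citet{gaitonde2023} obtain welfare and regret guarantees for
independent pacing without convergence, and our treatment of $\bmu_t$ is in the same
spirit. The supplementary Proposition~\ref{prop:opt} uses the standard duality
argument for online allocation, as in \citet{balseiro2023}.

Sending a single representative to a second-price auction goes back to
\citet{graham1987}. Recently, \citet{guan2026} studied coordination among value
maximizers with return-on-spend constraints. They also compare utilities round by
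round, through truthful bidding, but for a different algorithm and objective.

\subsection{Paper Organization}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:first} records two
facts about a single auction. Section~\ref{sec:hp} states the algorithm and the
theorem, whose entire proof is in Appendices~\ref{app:first} and~\ref{app:hp}.
Section~\ref{sec:other} gives two by-products that the proof does not use.
Section~\ref{sec:conclusion} closes with an open question.

\section{Model and Benchmark}\label{sec:model}

A coalition $\calK=\{1,\dots,K\}$ takes part in $T$ second-price auctions. In round
$t$, member $k$ has value $v_{k,t}\sim F_k$, and the highest outside bid is
$d^O_t\sim H$. All these variables are independent. Each $F_k$ is supported in
$[0,\bar v_k]$ and has a density bounded by $\bar f$. The distribution $H$ on
$[0,\infty)$ is arbitrary. Member $k$ has budget $B_k=\rho_kT$, where
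$0<\rho_k<\bar v_k$.

We write $x_{k,t}\in\{0,1\}$ for her allocation, $z_{k,t}$ for her payment, and
$u_{k,t}=x_{k,t}v_{k,t}-z_{k,t}$ for her utility. Her expected total utility under an
algorithm $\mathrm C$ is $\Pi^{\mathrm C}_k$. Multipliers lie in the box
$\Lambda=\prod_k[0,\bar\mu_k]$, where $\bar\mu_k\ge\bar v_k/\rho_k>1$. We put
$\bar v=\max_k\bar v_k$, $\bar\mu=\max_k\bar\mu_k$ and $\underline\rho=\min_k\rho_k$.
Bold symbols are vectors indexed by $\calK$, and $P_S$ is the Euclidean projection
onto $S$.

\subsection{Individual Pacing and Benchmark}

Consider one auction in which every member bids for herself, shading by a fixed
profile $\bl\ge0$. Define
\[
b_k=\frac{v_k}{1+\lambda_k},\qquad
d^I_k=\max_{i\ne k}b_i,\qquad
d_k=\max\{d^I_k,d^O\},\qquad
w_k=\one\{b_k\ge d_k\},\qquad
p_k=w_kd_k,
\]
where an empty maximum is $0$. Thus $w_k$ indicates a win and $p_k$ is the payment.
We write $w_k(\bl)$, and so on, to show the profile. Since values have densities, a
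member's bid almost surely is positive and differs from all other bids; we ignore the
exceptional null events. Let
\[
G_k(\bl)=\E[p_k],\qquad U_k(\bl)=T\,\E[w_k(v_k-d_k)].
\]

\begin{assumption}\label{asm}
For some $\gamma>0$ and all $\bl,\bl'\in\Lambda$,
\[
(\bl-\bl')^\top\bigl(\bG(\bl')-\bG(\bl)\bigr)\ge\gamma\|\bl-\bl'\|_2^2 .
\]
\end{assumption}

The benchmark is $U_k(\bl^*)$, where the equilibrium $\bl^*$ is defined by
\begin{equation}\label{eq:ncp}
\lambda_k^*\ge0,\qquad G_k(\bl^*)\le\rho_k,\qquad
\lambda_k^*\bigl(\rho_k-G_k(\bl^*)\bigr)=0,\qquad\forall k\in\calK .
\end{equation}
Our proof applies to any solution of \eqref{eq:ncp}. For completeness,
Appendix~\ref{app:aux} recalls why there is exactly one.

\section{First Steps for the Analysis}\label{sec:first}

Throughout, the step size $\epsilon>0$ satisfies
\[
\epsilon\bar v\le1\qquad\text{and}\qquad
\eta\coloneqq\epsilon+\frac1{\epsilon T}\le1 .
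\]
The standard choice $\epsilon=1/\sqrt T$ does so for large $T$, with $\eta=2/\sqrt T$.
Constants in $O(\cdot)$ depend only on $K,\bar f,\bar v,\bar\mu,\underline\rho$ and,
where Assumption~\ref{asm} is made, on $\gamma$.

We need two facts about a single auction. The first says that the upper bound
$\bar\mu_k$ leaves room to spare.

\begin{lemma}\label{lem:room}
For every $k$:
\begin{enumerate}
\item[(a)] $\lambda^*_k+1\le\bar\mu_k$;
\item[(b)] $\lambda_k+\epsilon(p_k(\bl)-\rho_k)\le\bar\mu_k$ for all $\bl\in\Lambda$.
\end{enumerate}
\end{lemma}

The second says that a small change of multipliers rarely changes the winner.

\begin{lemma}\label{lem:close}
For every $k$:
\begin{enumerate}
\item[(a)] if $0\le\mu\le\lambda$ are constants and $y\ge0$ is independent of $v_k$,
then
\[
\Prob\bigl[(1+\mu)y\le v_k<(1+\lambda)y\bigr]\le\bar f\bar v(\lambda-\mu);
\]
\item[(b)] $\Prob[w_k(\bl)\ne w_k(\bl')]\le\bar f\bar v\|\bl-\bl'\|_1$ for all
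$\bl,\bl'\in\Lambda$.
\end{enumerate}
\end{lemma}

\section{Hybrid Coordinated Pacing}\label{sec:hp}

Algorithm~\ref{alg:hp} is the algorithm of \citet{chen2023}, unchanged.

\begin{algorithm}[ht]
\caption{Hybrid Coordinated Pacing (HP)}\label{alg:hp}
\begin{algorithmic}[1]
\STATE Start from any $\bl_1=\bmu_1\in\Lambda$ and remaining budgets
$\tilde B_{k,1}=B_k$.
\FOR{$t=1$ \textbf{to} $T$}
\STATE For each $k$, let $b^I_{k,t}=\min\{v_{k,t}/(1+\lambda_{k,t}),\tilde B_{k,t}\}$
and $d^I_{k,t}=\max_{i\ne k}b^I_{i,t}$.
\STATE One member $k$ with the largest $b^I_{k,t}$ posts
$\min\{v_{k,t}/(1+\mu_{k,t}),\tilde B_{k,t}\}$; the others post $0$.
\STATE For each $k$, observe $x_{k,t}$ and $z_{k,t}$, and set
\STATE \quad $z'_{k,t}=\one\{b^I_{k,t}\ge z_{k,t}\}\max\{z_{k,t},\,x_{k,t}d^I_{k,t}\}$,
\STATE \quad $\lambda_{k,t+1}=P_{[0,\bar\mu_k]}
\bigl(\lambda_{k,t}+\epsilon(z'_{k,t}-\rho_k)\bigr)$,
\STATE \quad $\mu_{k,t+1}=P_{[0,\lambda_{k,t+1}]}
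\bigl(\mu_{k,t}+\epsilon(z_{k,t}-\rho_k)\bigr)$,
\STATE \quad $\tilde B_{k,t+1}=\tilde B_{k,t}-z_{k,t}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Let $\Delta_k$ be the part of member $k$'s expected benchmark payment that is caused
by other members:
\[
\Delta_k\coloneqq\E\bigl[w_k(\bl^*)\,(d_k(\bl^*)-d^O)\bigr]\ge0 .
\]

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asm},
\begin{equation}\label{eq:main}
\frac1T\bigl(\Pi^{\HP}_k-U_k(\bl^*)\bigr)\ge\Delta_k-O(\sqrt\eta),
\qquad\forall k\in\calK,
\end{equation}
and $\Delta_k=0$ for at most one $k$. In particular, for $\epsilon=1/\sqrt T$,
\[
\liminf_{T\to\infty}\frac1T\bigl(\Pi^{\HP}_k-U_k(\bl^*)\bigr)\ge0,
\qquad\forall k\in\calK,
\]
with equality for at most one member.
\end{theorem}

The last statement is the theorem of \citet{chen2023}, and $\sqrt\eta=O(T^{-1/4})$ is
the rate that their proof gives. Our hypotheses are weaker in three ways.
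Assumption~\ref{asm} is only the first part of their Assumption~3; the second part
requires the $\mu_k$-derivative of the expected expenditure under HP to stay below a
negative constant. They also require $H$ to have a bounded density. Finally, their
general step sizes satisfy $\epsilon\to0$ and $T\epsilon^{3/2}\to\infty$, whereas
$\epsilon\to0$ and $T\epsilon\to\infty$ suffice here.

The proof is in Appendix~\ref{app:hp}. While budgets last, member $k$ earns at least
$w_k(\bl_t)(v_{k,t}-d^O_t)$ in round $t$. With $\bl^*$ in place of $\bl_t$, this has
mean exactly $U_k(\bl^*)/T+\Delta_k$, and Lemma~\ref{lem:close}(b) bounds the cost of
the replacement. For strictness, any two members $i,j$ hold the top two bids with
positive probability. One of them then sets the other's price, so
$\Delta_i+\Delta_j>0$.

One might hope to shorten the proof further by showing that budgets last on every
input, as they do under independent pacing. This is false, so the small probabilistic
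estimate in Lemma~\ref{lem:budget} cannot simply be omitted.

\begin{example}
Take two members with $\bar v_k=1$, $\rho_k=1/4$ and initial multipliers $0$. Let
$(v_{1,t},v_{2,t})=(1,1/2)$ in every round. Let $d^O_t=1/4$ in odd rounds and
$d^O_t=1/(1+\epsilon/8)$ in even rounds. While her remaining budget is at least $1$,
member~$1$ wins every round, and her pair $(\lambda_{1,t},\mu_{1,t})$ alternates
between $(0,0)$ and $(\epsilon/4,0)$. She pays more than $1$ every two rounds against
an allowance of $1/2$, so her remaining budget drops below $1$ within $T/2+O(1)$
rounds.
\end{example}

\section{Other Properties of HP}\label{sec:other}

\subsection{Dominance without Monotonicity}

\citet{chen2023} ask whether strong monotonicity can be relaxed. It can be dropped
entirely if HP is compared with the actual payoff of individual pacing (IP). Under IP,
each member posts $\min\{v_{k,t}/(1+\lambda_{k,t}),\tilde B_{k,t}\}$ and sets
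$\lambda_{k,t+1}=P_{[0,\bar\mu_k]}(\lambda_{k,t}+\epsilon(z_{k,t}-\rho_k))$.

\begin{proposition}\label{prop:ip}
Let HP and IP use the same step size and initial multipliers. Then, without
Assumption~\ref{asm}, $\Pi^{\HP}_k\ge\Pi^{\IP}_k-O(\eta T)$ for every $k$. For
$\epsilon=1/\sqrt T$ the loss is $O(\sqrt T)$.
\end{proposition}

\subsection{Recovering the Equilibrium Bound}

The original proof also yields an intermediate lower bound, the utility at the second
equilibrium. This too holds without convergence of $\bmu_t$. Let
$a_k(\bl)=\one\{b_k\ge d^I_k\}$ indicate that $k$ is elected, and let
\[
\mathrm{OPT}_k=\sup\bigl\{\E[y(v_k-d^O)]:\ 0\le y\le a_k(\bl^*),\
\E[y\,d^O]\le\rho_k\bigr\},
\]
where $y$ ranges over measurable functions of $(\bm v,d^O)$.

\begin{proposition}\label{prop:opt}
Under Assumption~\ref{asm}, $\Pi^{\HP}_k/T\ge\mathrm{OPT}_k-O(\sqrt\eta)$ for every
$k$.
\end{proposition}

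The second equilibrium of \citet{chen2023} corresponds to the rule
$y=a_k(\bl^*)\one\{v_k\ge(1+\mu_k^*)d^O\}$, which is feasible by their definition of
$\mu^*_k$. Its utility per round is therefore at most $\mathrm{OPT}_k$.

\section{Conclusion}\label{sec:conclusion}

The dominance of HP follows from a comparison in each round. All that is needed of the
outer multipliers is that they stay below the inner ones and keep spending on schedule.
We make no claim about their convergence, and we have not revisited the separate results
of \citet{chen2023} for symmetric bidders. We leave open under which weaker conditions
the gain over IP in Proposition~\ref{prop:ip} is linear in $T$ for all but one member.

\begin{thebibliography}{9}

\bibitem[Afiouni and Kroer(2026)]{afiouni2026}
S.~Afiouni and C.~Kroer.
Convergence of pacing dynamics in second-price auction markets.
arXiv:2611.39388, 2026.

\bibitem[Balseiro and Gur(2019)]{balseiro2019}
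S.~R. Balseiro and Y.~Gur.
Learning in repeated auctions with budgets: Regret minimization and equilibrium.
\emph{Management Science}, 65(9):3952--3968, 2019.

\bibitem[Balseiro et~al.(2023)]{balseiro2023}
S.~R. Balseiro, H.~Lu, and V.~Mirrokni.
The best of many worlds: Dual mirror descent for online allocation problems.
\emph{Operations Research}, 71(1):101--119, 2023.

\bibitem[Chen et~al.(2023)]{chen2023}
Y.~Chen, Q.~Wang, Z.~Duan, H.~Sun, Z.~Chen, X.~Yan, and X.~Deng.
Coordinated dynamic bidding in repeated second-price auctions with budgets.
In \emph{ICML}, PMLR 202:5052--5086, 2023. Numbering follows arXiv:2306.07709.

\bibitem[Gaitonde et~al.(2023)]{gaitonde2023}
J.~Gaitonde, Y.~Li, B.~Light, B.~Lucier, and A.~Slivkins.
Budget pacing in repeated auctions: Regret and efficiency without convergence.
In \emph{ITCS}, 2023. arXiv:2205.08674.

\bibitem[Graham and Marshall(1987)]{graham1987}
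D.~A. Graham and R.~C. Marshall.
Collusive bidder behavior at single-object second-price and English auctions.
\emph{Journal of Political Economy}, 95(6):1217--1239, 1987.

\bibitem[Guan et~al.(2026)]{guan2026}
Y.~Guan, J.~Zhang, Z.~Feng, and T.~Lin.
On the coordination of value-maximizing bidders.
In \emph{ICML}, 2026. arXiv:2511.04993.

\bibitem[Nemirovski et~al.(2009)]{nemirovski2009}
A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro.
Robust stochastic approximation approach to stochastic programming.
\emph{SIAM Journal on Optimization}, 19(4):1574--1609, 2009.

\end{thebibliography}

\appendix

\section{Missing Proofs in Section~\ref{sec:first}}\label{app:first}

\begin{proof}[Proof of Lemma~\ref{lem:room}]
A payment never exceeds the bid, so $p_k(\bl)\le\bar v_k/(1+\lambda_k)$. Hence
\begin{equation}\label{eq:room}
p_k(\bl)\ge\rho_k\ \text{ or }\ G_k(\bl)\ge\rho_k
\quad\Longrightarrow\quad \lambda_k+1\le\bar v_k/\rho_k\le\bar\mu_k .
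\end{equation}
For (a), either $G_k(\bl^*)=\rho_k$ and \eqref{eq:room} applies, or $\lambda^*_k=0$ and
we use $\bar\mu_k>1$. Part (b) is clear if $p_k\le\rho_k$. Otherwise it follows from
\eqref{eq:room} and $\epsilon p_k\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
(a) Condition on $y$. The event is impossible if $y>\bar v$. Otherwise it puts $v_k$ in
an interval of length at most $\bar v(\lambda-\mu)$.

(b) Change one coordinate at a time. When only $\lambda_i$ changes, all other bids stay
fixed, so the winner changes only if $w_i$ does. By (a) for member $i$ with $y=d_i$,
this has probability at most $\bar f\bar v|\lambda_i-\lambda_i'|$. Sum over $i$.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:hp}}\label{app:hp}

\subsection{Proof of Theorem~\ref{thm:main}}

Alongside HP, consider the \emph{unconstrained run}: Algorithm~\ref{alg:hp} on the same
input, with both truncations by $\tilde B_{k,t}$ deleted. From now on, variables with a
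time index refer to this run. Write $w_{k,t}$ and $p_{k,t}$ for $w_k(\bl_t)$ and
$p_k(\bl_t)$ evaluated at the draws of round $t$. These draws are independent of
$(\bl_t,\bmu_t)$.

Only the elected member posts a positive bid, so
\begin{equation}\label{eq:x}
x_{k,t}=\one\{b^I_{k,t}\ge d^I_{k,t}\}\,\one\{v_{k,t}\ge(1+\mu_{k,t})d^O_t\},
\qquad z_{k,t}=x_{k,t}d^O_t .
\end{equation}
Since $0\le\mu_{k,t}\le\lambda_{k,t}$, we have
$w_{k,t}=x_{k,t}\one\{b^I_{k,t}\ge d^O_t\}$. Checking the cases $x_{k,t}=0$ and
$x_{k,t}=1$ gives
\begin{equation}\label{eq:round}
z'_{k,t}=p_{k,t},\qquad u_{k,t}\ge w_{k,t}(v_{k,t}-d^O_t).
\end{equation}
We use three lemmas, proved in the next subsection.

\begin{lemma}\label{lem:budget}
There is a random variable $L\ge0$ with $\E[L]=O(\eta T)$ such that HP agrees with the
unconstrained run in every round $t\le T+1-L$.
\end{lemma}

\begin{lemma}\label{lem:lambda}
Under Assumption~\ref{asm}, $\sum_{t=1}^T\E\|\bl_t-\bl^*\|_1=O(\sqrt\eta\,T)$.
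\end{lemma}

\begin{lemma}\label{lem:pair}
Under Assumption~\ref{asm}, $\Delta_i+\Delta_j>0$ whenever $i\ne j$.
\end{lemma}

Let $W_k(\bl)=\E[w_k(\bl)(v_k-d^O)]$, so that $TW_k(\bl^*)=U_k(\bl^*)+T\Delta_k$. A win
implies $0\le v_k-d^O\le\bar v$, so Lemma~\ref{lem:close}(b) gives
$W_k(\bl)\ge W_k(\bl^*)-\bar f\bar v^2\|\bl-\bl^*\|_1$. No member bids above her value
in either run, so all per-round utilities lie in $[0,\bar v]$. The runs differ in at
most $L$ rounds, and therefore, by \eqref{eq:round},
\begin{align*}
\Pi^{\HP}_k
&\ge\sum_{t=1}^T\E[u_{k,t}]-\bar v\,\E[L]
\ \ge\ \sum_{t=1}^T\E[W_k(\bl_t)]-\bar v\,\E[L]\\
&\ge U_k(\bl^*)+T\Delta_k-\bar f\bar v^2\sum_{t=1}^T\E\|\bl_t-\bl^*\|_1-\bar v\,\E[L].
\end{align*}
Lemmas~\ref{lem:budget} and~\ref{lem:lambda} now give \eqref{eq:main}, and
Lemma~\ref{lem:pair} shows that at most one $\Delta_k$ vanishes. \qed

\subsection{Proofs of Lemmas in Theorem~\ref{thm:main}}

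\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Fix a member and drop her index. Say that she \emph{slips} in round $t$ if $z_t>p_t$
and $\lambda_t-\mu_t<\epsilon\bar v$. The first condition forces $x_t=1$ and $w_t=0$,
and hence $(1+\mu_t)d^O_t\le v_t<(1+\lambda_t)d^O_t$. By Lemma~\ref{lem:close}(a),
applied conditionally on the past, a slip has probability at most
$\bar f\bar v^2\epsilon$. So the total number $N$ of slips by all members satisfies
$\E[N]\le K\bar f\bar v^2\epsilon T$.

By \eqref{eq:round} and Lemma~\ref{lem:room}(b),
\begin{equation}\label{eq:lambdaup}
\lambda_{t+1}\ge\lambda_t+\epsilon(p_t-\rho).
\end{equation}
Consequently,
\[
\mu_{t+1}\ \ge\ \min\{\mu_t+\epsilon z_t,\ \lambda_t+\epsilon p_t\}-\epsilon\rho
\ \ge\ \mu_t+\epsilon\bigl(z_t-\rho-\bar v\,\one\{\text{slip in round }t\}\bigr).
\]
Indeed, the minimum equals its first entry unless she slips, and it is always at least
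$\mu_t$, while $z_t\le\bar v$. Summing over the rounds before $t$ gives
\[
\sum_{s<t}z_s\le\rho(t-1)+\bar\mu/\epsilon+\bar vN .
\]
Set $L=(\bar\mu/\epsilon+\bar vN+\bar v)/\underline\rho$, so that $\E[L]=O(\eta T)$. At
the start of any round $t\le T+1-L$, every member has at least
$\underline\rho L-\bar\mu/\epsilon-\bar vN=\bar v$ left. By induction on $t$, the
truncations have no effect in these rounds, and the two runs agree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lambda}]
We have $\bl^*\in\Lambda$ by Lemma~\ref{lem:room}(a). For $\bl\in\Lambda$,
\eqref{eq:ncp} gives $(\bl-\bl^*)^\top(\bG(\bl^*)-\brho)\le0$, so Assumption~\ref{asm}
gives
\begin{equation}\label{eq:drift}
(\bl-\bl^*)^\top(\bG(\bl)-\brho)\le-\gamma\|\bl-\bl^*\|_2^2 .
\end{equation}
By \eqref{eq:round}, $\bl_{t+1}=P_\Lambda(\bl_t+\epsilon(\bm p_t-\brho))$, where
$\E[\bm p_t\mid\bl_t]=\bG(\bl_t)$ and $\|\bm p_t-\brho\|_2^2\le K\bar v^2$. Let
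$r_t=\E\|\bl_t-\bl^*\|_2^2$. Projection does not increase the distance to $\bl^*$, so
expanding the square yields
\[
r_{t+1}\le r_t-2\gamma\epsilon\,r_t+K\bar v^2\epsilon^2 .
\]
Summing, $2\gamma\sum_{t\le T}r_t\le K\bar\mu^2/\epsilon+K\bar v^2\epsilon T=O(\eta T)$.
By Cauchy--Schwarz,
$\sum_{t\le T}\E\|\bl_t-\bl^*\|_1\le(KT\sum_{t\le T}r_t)^{1/2}=O(\sqrt\eta\,T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $\bm e_k$ be the $k$th unit vector. By Lemma~\ref{lem:room}(a),
Assumption~\ref{asm} applies to $\bl^*+\bm e_k$ and $\bl^*$, and gives
$G_k(\bl^*)\ge G_k(\bl^*+\bm e_k)+\gamma>0$. So at $\bl^*$ every member wins with
positive probability.

Consider the bids at $\bl^*$, and let $M$ be the highest bid other than $b_i$ and $b_j$,
including $d^O$. Since both $i$ and $j$ can win, there are rationals $s_i,s_j$ with
$\Prob[M<s_i<b_i]>0$ and $\Prob[M<s_j<b_j]>0$. For $s=\min\{s_i,s_j\}$, the three events
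\[
M<s,\qquad b_i>s,\qquad b_j>s
\]
each have positive probability. They are independent, so their intersection has positive
probability too. On it, one of $i,j$ wins and pays $\min\{b_i,b_j\}>d^O$. Hence
$\Delta_i+\Delta_j>0$.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:other}}

\begin{proof}[Proof of Proposition~\ref{prop:ip}]
Neither \eqref{eq:round} nor Lemma~\ref{lem:budget} uses Assumption~\ref{asm}. Run IP on
the same input. As long as all its remaining budgets are at least $\bar v$, its
multipliers, allocations and payments are $\lambda_{k,t}$, $w_{k,t}$ and $p_{k,t}$.
Summing \eqref{eq:lambdaup} gives $\sum_{s<t}p_{k,s}\le\rho_k(t-1)+\bar\mu/\epsilon$. So
this is the case for all $t\le T+1-L$, with $L$ as defined in the proof of
Lemma~\ref{lem:budget}. In these rounds, \eqref{eq:round} shows that member $k$ earns at
least as much under HP as under IP. In each of the at most $L$ other rounds she loses at
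most $\bar v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Drop the index $k$. By \eqref{eq:x},
\[
u_t=a(\bl_t)\bigl(v_t-(1+\mu_t)d^O_t\bigr)^++\mu_tz_t .
\]
For every constant $\mu\ge0$ and every feasible $y$,
\[
\E\bigl[a(\bl^*)(v-(1+\mu)d^O)^+\bigr]\ge\E\bigl[y(v-(1+\mu)d^O)\bigr]
\ge\E[y(v-d^O)]-\mu\rho .
\]
Lemma~\ref{lem:close}(b) also holds for $a$, which is $w$ with the outside bid set to
$0$. Conditioning on the past, we obtain
\[
\E[u_t]\ge\mathrm{OPT}-\bar f\bar v^2\,\E\|\bl_t-\bl^*\|_1+\E[\mu_t(z_t-\rho)] .
\]
The interval $[0,\lambda_{t+1}]$ contains $0$, so
$\mu_{t+1}^2\le\mu_t^2+2\epsilon\mu_t(z_t-\rho)+\epsilon^2\bar v^2$. Hence
$\sum_t\mu_t(z_t-\rho)\ge-\bar\mu^2/(2\epsilon)-\bar v^2\epsilon T/2$. Sum the previous
display over $t$ and apply Lemmas~\ref{lem:budget} and~\ref{lem:lambda}.
\end{proof}

\section{Auxiliary Results}\label{app:aux}

The following standard fact serves only to show that the benchmark is well defined.

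\begin{lemma}
Under Assumption~\ref{asm}, \eqref{eq:ncp} has exactly one solution.
\end{lemma}

\begin{proof}
Ties have probability zero, so $\bG$ is continuous by bounded convergence. By Brouwer's
theorem, the continuous map $\bl\mapsto P_\Lambda(\bl+\bG(\bl)-\brho)$ of the box
$\Lambda$ into itself has a fixed point. At that point, $G_k<\rho_k$ forces
$\lambda_k=0$, and $G_k>\rho_k$ would force $\lambda_k=\bar\mu_k$, contrary to
\eqref{eq:room}. So it solves \eqref{eq:ncp}. Any two solutions $\bl,\bl^*$ lie in
$\Lambda$ by Lemma~\ref{lem:room}(a). For them, the left side of \eqref{eq:drift} equals
$(\bl^*)^\top(\brho-\bG(\bl))\ge0$, so $\bl=\bl^*$.
\end{proof}

\end{document}
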